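\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{counterexample}[theorem]{Counterexample}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\X{\mathbb X}
\newcommand\HH{\mathbb H}
\newcommand\U{\mathbb U}
\newcommand\T{\mathfrak T}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\dist}{dist}

\title{From almost periodic laws to almost periodic orbits}
\author{Claude}
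\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Keywords: almost periodic in distribution; $\theta$-almost periodic; metric dynamical system; Wiener shift; coupling; synchronization; stochastic partial differential equation

\tableofcontents

\begin{abstract}
A $\theta$-almost periodic process is almost periodic in distribution. We solve the converse problem: we characterize the laws of $\theta$-almost periodic processes, both over an arbitrary metric dynamical system and over the Wiener shift. The converse fails in general, but holds for every absolutely regular process. We then consider almost periodic semilinear stochastic equations in Hilbert spaces, with arbitrary Lipschitz constants and a noise which is nondegenerate on finitely many determining modes. If one solution is bounded in probability, an arbitrarily small change of the diffusion coefficient, which preserves the law of every solution, produces an adapted, globally attracting, $\theta$-almost periodic solution. This change cannot be dispensed with.
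\end{abstract}

\section{Introduction}

A random process can be almost periodic in law or along its trajectories. The first point of view was developed for stochastic differential equations by Tudor and his coauthors, see \cite{DT,Tudor}. For the second one, it is useless to compare $X(t+\tau,\omega)$ with $X(t,\omega)$, as shown in \cite{MR}: the noise must be shifted too. This leads to the random periodic solutions of Zhao and Zheng \cite{ZZ}, to their almost periodic and quasi-periodic analogues \cite{Wang,ZhZ,FQZ1}, and to the $\theta$-almost periodic processes, whose general theory is due to Raynaud de Fitte \cite{RdF}. Hurd's almost periodically unitary processes \cite{Hurd} are a second order counterpart.

It is proved in \cite{RdF} that $\theta$-almost periodicity implies almost periodicity of all finite-dimensional distributions. How much stronger is it? A stationary law is always carried by a stationary orbit, namely the canonical process. Feng and Zhao \cite{FZ} showed that a periodic measure is carried by a random periodic path on an enlarged space. We know of no converse of this kind for almost periodic, or even quasi-periodic, laws.

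The same gap is visible for differential equations. The general existence theorems for almost periodic or quasi-periodic orbits in \cite{RdF,FQZ1} require small Lipschitz constants or strict dissipativity. Results on laws reach much further, through separation conditions \cite{LW} or Harris's method \cite{FQZ2}. The authors of \cite{FQZ2} point out that the pathwise approach breaks down for weakly dissipative systems.

We give three answers, in which a \emph{copy} of a process is a process with the same law.
\begin{itemize}
\item A process has a $\theta$-almost periodic copy if, and only if, its translated laws are almost periodic for a coupling distance which is uniform in time (Theorem \ref{th:A}). Almost periodicity in path distribution is not enough (Counterexample \ref{ce:circle}).
\item It has such a copy \emph{over the Wiener shift} if, and only if, it is almost periodic in distribution and is a limit of finitely dependent processes for that distance (Theorem \ref{th:B}). Thus the two notions of almost periodicity describe the same absolutely regular laws (Corollary \ref{co:mix}). No Markov property, moment or mixing rate is needed.
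\item For semilinear equations as in \cite{RdF}, smallness of the Lipschitz constants can be replaced by nondegeneracy of the noise on finitely many modes, together with the necessary condition that one solution be bounded in probability (Theorem \ref{th:C}). The $\theta$-almost periodic solution is adapted and attracts all others. The price is a small change in the square root of the covariance of the noise, which leaves all transition probabilities unchanged. Without it the statement is false (Counterexample \ref{ce:OU}).
\end{itemize}

Several ideas are borrowed. Theorem \ref{th:A} is an equivariant relative of the Skorokhod representation of Blackwell and Dubins \cite{BD}. Our distance is a nonstationary version of Ornstein's $\bar d$ \cite{Orn}, and Theorem \ref{th:B} is modelled on the description of stationary Bernoulli processes by Shields's almost block independence \cite{Shields}. The new difficulty is that errors must be small at each time, rather than on average, and that the coding must depend almost periodically on time. Theorem \ref{th:C} has an ancestor for finite homogeneous Markov chains, which Yano and Yasutomi \cite{YY} realize by synchronizing random maps. Its proof uses the stabilizing effect of gradient Brownian noise \cite{CCE} and the generalized couplings of \cite{HMS,BKS}. Criteria for a given flow to synchronize, such as those of \cite{FGS}, assume local stability, whereas we create it.

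Section \ref{s:setting} fixes the setting. Arbitrary metric dynamical systems are treated in Section \ref{s:general} and the Wiener shift in Section \ref{s:wiener}. Section \ref{s:sde} is devoted to stochastic differential equations.

\section{General setting}\label{s:setting}

Let $\X$ be a Polish space with a complete distance $d\le1$. The space $L^0$ of $\X$-valued random variables is complete for $d_0(\xi,\zeta)=\E\,d(\xi,\zeta)$. A \emph{process} is a continuous map $X:\R\to L^0$. For two processes on the same probability space, set
\[\Delta(X,Y)=\sup_{t\in\R}d_0(X(t),Y(t)).\]
A process is determined by its values at rational times and has a jointly measurable version. Its law can thus be seen as a measure on the Polish space $\X^{\mathbb Q}$. We may therefore glue couplings along a common marginal and use the transfer theorem \cite[Theorem 6.10]{Kal}. Couplings which depend on a parameter are chosen measurably, by the Jankov--von Neumann theorem. If $\mu=\law(X)$, then $\sigma_s\mu$ denotes the law of $X(s+\cdot)$.

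Almost periodic functions with values in a metric space are understood in Bohr's sense \cite{LZ}. They are uniformly continuous. If the space is complete, their range is relatively compact, and so is the set of their translates for uniform convergence.

A \emph{metric dynamical system} is a measurable flow $(\theta_t)_{t\in\R}$ of measure preserving maps of a probability space $(\Omega,\mathcal F,\PP)$. We write $\T_sX(t)=X(t+s)\circ\theta_{-s}$.

\begin{definition}[\cite{RdF}]
The process $X$ is \emph{$\theta$-almost periodic} if $(t,s)\mapsto\T_sX(t)$ is continuous in probability and, for each $\eps>0$, the set $\{\tau;\ \Delta(\T_\tau X,X)\le\eps\}$ is relatively dense.
\end{definition}

Call $y(t)=X(t)\circ\theta_{-t}$ the \emph{profile} of $X$. Then $\T_sX(t)=y(t+s)\circ\theta_t$, hence
\begin{equation}\label{eq:profile}
\Delta(\T_sX,\T_{s'}X)=\sup_t d_0(y(t+s),y(t+s')).
\end{equation}
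So a $\theta$-almost periodic process has an almost periodic profile. The converse holds when $\Omega$ is standard Borel, since $t\mapsto\xi\circ\theta_t$ is then continuous for every $\xi\in L^0$. Limits for $\Delta$ of $\theta$-almost periodic processes are $\theta$-almost periodic \cite[Proposition 3.8]{RdF}.

\begin{definition}
The process $X$ is \emph{almost periodic in distribution} (APD) if it is uniformly continuous in probability and $s\mapsto\law(X(s+t_1),\dots,X(s+t_n))$ is almost periodic for all $t_1,\dots,t_n$. A process with continuous trajectories is \emph{almost periodic in path distribution} (APPD) if $s\mapsto\law(X(s+\cdot))$ is almost periodic in the space of laws on $C(\R;\X)$, with the compact-open topology on $C(\R;\X)$.
\end{definition}

APPD implies APD, by tightness. Every $\theta$-almost periodic process is APD \cite[Theorems 3.11 and 4.4]{RdF}.

\paragraph{The uniform coupling distance}
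For two laws of processes, set
\[D(\mu,\nu)=\inf\{\Delta(X,Y);\ \law(X)=\mu,\ \law(Y)=\nu\}.\]
Convergence for $D$ implies convergence of finite-dimensional distributions, and gluing gives the triangle inequality. Thus $D$ is a distance. It is convex in each argument, and each $\sigma_s$ is an isometry. It is also complete: if $D(\mu_n,\mu_{n+1})<2^{-n}$, gluing yields processes $X_n$ with laws $\mu_n$ and $\Delta(X_n,X_{n+1})<2^{-n}$, and these converge for $\Delta$.

Both of our representation theorems use the fact that a compact set can be rounded off continuously, provided that the rounding is random.

\begin{lemma}[Random rounding]\label{le:round}
Let $K$ be a compact metric space and $r>0$. There are a finite set $N$, contained in any prescribed dense subset of $K$, a constant $C$ and a Borel map $p:K\times[0,1[\,\to N$ such that each $p(g,\cdot)$ is a step function, $\dist(g,p(g,u))<r$ for all $g,u$, and, for $U$ uniform on $[0,1[$,
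\[\PP\bigl(p(g,U)\ne p(g',U)\bigr)\le C\dist(g,g').\]
\end{lemma}

\begin{proof}
Cover $K$ by open balls of radius $r$ with centres $a_1,\dots,a_n$ in the dense subset. Let $(\chi_j)$ be a subordinate Lipschitz partition of unity, and $S_j=\chi_1+\dots+\chi_j$. Set $p(g,u)=a_j$ if $S_{j-1}(g)\le u<S_j(g)$. The probability in question is at most $\sum_j|S_j(g)-S_j(g')|$.
\end{proof}

\section{Laws of $\theta$-almost periodic processes}\label{s:general}

\begin{theorem}[Representation over a metric dynamical system]\label{th:A}
Let $X$ be a process with law $\mu$. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has a $\theta$-almost periodic copy over some metric dynamical system.
\item The map $s\mapsto\sigma_s\mu$ is almost periodic for the distance $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) follows from \eqref{eq:profile}, since $\T_sX$ has law $\sigma_s\mu$.

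Assume (ii). The closure $K$ of $\{\sigma_s\mu;\ s\in\R\}$ for $D$ is compact. The maps $\sigma_s$ act on it by isometries, and $D(\sigma_sg,g)=D(\sigma_s\mu,\mu)$ for all $g\in K$.

\emph{Step 1: a continuous coupling of all laws in $K$.}
Set $N_0=\{\mu\}$ and $p_0\equiv\mu$. For $k\ge1$, let $N_k,C_k,p_k$ be given by Lemma \ref{le:round} with $r=2^{-k}$. The words $w=(a_0,\dots,a_k)\in N_0\times\dots\times N_k$, $k\geq0$, form a countable tree. Gluing along its edges, we construct processes $X_w$ on one probability space such that
\[\law(X_w)=a_k,\qquad \Delta(X_w,X_{(w,a)})\le D(a_k,a)+2^{-k}\quad(a\in N_{k+1}).\]
Let $U_0,U_1,\dots$ be independent uniform variables, independent of these processes. For $g\in K$, set
\[X^g_k=X_{(p_0(g,U_0),\dots,p_k(g,U_k))}.\]
Conditioning on $(U_j)$ gives $\Delta(X_k^g,X_{k+1}^g)\le3\cdot2^{-k}$. Thus $X_k^g$ converges to a process $X^g$, with $\Delta(X^g,X^g_k)\le6\cdot2^{-k}$. By convexity $D(\law(X_k^g),g)\le2^{-k}$, so that
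\begin{equation}\label{eq:c1}
\law(X^g)=g\qquad(g\in K).
\end{equation}
The words which define $X_k^g$ and $X_k^{g'}$ differ with probability at most $(C_1+\dots+C_k)D(g,g')$. Hence
\begin{equation}\label{eq:c2}
d_0(X^g(t),X^{g'}(t))\le m(D(g,g'))\qquad(g,g'\in K,\ t\in\R),
\end{equation}
where $m(r)=\inf_k\{12\cdot2^{-k}+(C_1+\dots+C_k)r\}$ tends to $0$ with $r$.

\emph{Step 2: an invariant coupling.}
Let $\mathcal C$ be the set of probability measures on the product $\sigma$-algebra of $\X^{K\times\R}$ under which the coordinates $X^g(t)$ satisfy \eqref{eq:c1} and \eqref{eq:c2}. It is convex, and nonempty by Step 1. We give it the topology of weak convergence of finite-dimensional marginals. Both conditions are closed, and \eqref{eq:c1} fixes the one-dimensional marginals. So $\mathcal C$ is compact, by the theorems of Prokhorov, Tychonoff and Kolmogorov. Define a group of transformations of $\X^{K\times\R}$ by
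\begin{equation}\label{eq:action}
X^g(t)\circ\theta_s=X^{\sigma_{-s}g}(t+s).
\end{equation}
Taking the image by $\theta_s$ preserves \eqref{eq:c1}. It preserves \eqref{eq:c2} because $\sigma_{-s}$ is an isometry. We thus have a commuting family of continuous affine maps of $\mathcal C$. By the Markov--Kakutani theorem, it has a common fixed point $\PP$.

\emph{Step 3: conclusion.}
Under $\PP$, the map $(g,t)\mapsto X^g(t)$ is continuous in probability, by \eqref{eq:c1} and \eqref{eq:c2}. Hence the measure algebra of $\PP$ is separable and, by \eqref{eq:action}, $\R$ acts continuously on it. By Mackey's theorem \cite{Mackey}, such an action is isomorphic to the one induced by a measurable flow on a standard Borel probability space. We transport the variables $X^g(t)$ to that space. Then $X^\mu$ is a copy of $X$, and \eqref{eq:action} gives $\T_sX^\mu=X^{\sigma_s\mu}$. So $(t,s)\mapsto\T_sX^\mu(t)$ is continuous and $\Delta(\T_\tau X^\mu,X^\mu)\le m(D(\sigma_\tau\mu,\mu))$. This proves (i).
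\end{proof}

\begin{remark}[Prescribed noise]
Let $\pi$ be a continuous map from $\X$ to a Polish space such that $\pi(X)$ is stationary. On the laws which have the same image by $\pi$ as $\mu$, define $D_\pi$ like $D$, using only couplings with $\pi(X)=\pi(Y)$. Then $X$ has a $\theta$-almost periodic copy with $\T_s\pi(X)=\pi(X)$ for all $s$ if, and only if, $s\mapsto\sigma_s\mu$ is almost periodic for $D_\pi$. Indeed, gluing preserves the constraint, and the additional condition $\pi(X^g)=\pi(X^{g'})$ in Step 2 is closed, convex and invariant. If $\pi(X(t))$ is the increment process $W(t+\cdot)-W(t)$ of a driving Brownian motion, this says exactly which weak solutions of an equation are $\theta$-almost periodic orbits over an extension of the shift of $W$.
\end{remark}

\begin{counterexample}\label{ce:circle}
Let $\Phi(t)=\sum_{k\ge1}\sin(2^{-k}t)$. Its derivative is almost periodic. The function $\Phi$ is unbounded: otherwise it would be almost periodic, by the Bohl--Bohr theorem, with infinitely many Fourier coefficients of modulus $1/2$. On $\X=\R/\Z$, let
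\[X(t)=\xi+\Phi(t)\pmod 1,\]
with $\xi$ uniform. Then $X(s+\cdot)$ has the law of $\xi+\int_0^\cdot\Phi'(s+u)\,du$, so $X$ is APPD.

Let $Y$ be a copy of $X$ over any metric dynamical system, and let $\Delta(\T_\tau Y,Y)\le1/8$. The increments of $\T_\tau Y$ and of $Y$ between $0$ and $t$ are deterministic. Comparing them, we see that
\[\Phi(t+\tau)-\Phi(t)-\Phi(\tau)\]
is within $1/4$ of $\Z$ for every $t$. This function of $t$ is continuous and vanishes at $0$, so it is bounded by $1/4$. Its mean value is $-\Phi(\tau)$, hence $|\Phi(\tau)|\le1/4$. Since $\Phi$ is Lipschitz and unbounded, these numbers $\tau$ are not relatively dense. Thus $X$ has no $\theta$-almost periodic copy.
\end{counterexample}

\section{$\theta$-almost periodicity over the Wiener shift}\label{s:wiener}

\subsection{White noises and block processes}

The \emph{Wiener shift} is the flow $\theta_t\omega=\omega(t+\cdot)-\omega(t)$ on the paths of a two-sided real Brownian motion. By a \emph{white noise} we mean a finite or countable product of Wiener shifts and of shifts of stationary Poisson processes on $\R$ with independent marks in a standard Borel space. A white noise is a Bernoulli flow of infinite entropy. Any two such flows are isomorphic, by Ornstein's theorem \cite{Orn,OW}. So a process which has a $\theta$-almost periodic copy over some white noise has one over the Wiener shift.

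For two realizations $\omega,\omega'$ of a white noise and an interval $I$, let $\omega\star_I\omega'$ be the realization whose increments and marked points are those of $\omega$ in $I$ and those of $\omega'$ outside $I$. If $\omega,\omega'$ are independent with law $\PP$, it has law $\PP$. The random variables which depend only on the noise in a bounded interval are dense in $L^0$. Using a finite net, we deduce that, for each compact $\mathcal K\subset L^0$ and $\alpha>0$, there is an $m$ such that
\begin{equation}\label{eq:local}
\E\,d\bigl(\xi(\omega),\xi(\omega\star_I\omega')\bigr)\le\alpha\qquad(\xi\in\mathcal K,\ I\supset[-m,m]).
\end{equation}

\begin{definition}
\begin{enumerate}[(a)]
\item A process $X$ is \emph{finitely dependent}, with range $m$, if $(X(t))_{t\le s}$ and $(X(t))_{t\ge s+m}$ are independent for every $s$.
\item Let $\Pi=\{\dots<s_0\le0<s_1<\cdots\}$ be a Poisson process of intensity $\lambda$. Let $X_j$, $j\in\Z$, be independent processes with law $\mu$, independent of $\Pi$. The \emph{block process} is equal to $X_j(t)$ for $t\in[s_j,s_{j+1}[$. Its law is denoted by $\mu^\lambda$.
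\end{enumerate}
\end{definition}

\subsection{The representation theorem}

\begin{theorem}[Representation over the Wiener shift]\label{th:B}
Let $X$ be a process with law $\mu$. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has a $\theta$-almost periodic copy $Y$ over the Wiener shift.
\item $X$ is APD, and $\mu$ is a limit for $D$ of laws of finitely dependent processes.
\item $X$ is APD, and $D(\mu^\lambda,\mu)\to0$ as $\lambda\to0$.
\end{enumerate}
In this case, $Y$ can be chosen such that $\Delta(\T_{\tau_n}Y,Y)\to0$ for every sequence $(\tau_n)$ along which the finite-dimensional distributions of $\sigma_{\tau_n}\mu$ converge to those of $\mu$.
\end{theorem}

The last statement means that no new frequency is created: stationary, periodic and quasi-periodic laws have constant, periodic and quasi-periodic profiles. The main step is the following lemma, which improves the law of a $\theta$-almost periodic process as much as we wish, at an almost optimal cost.

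\begin{lemma}[Correction]\label{le:corr}
Assume (iii). Let $Y$ be $\theta$-almost periodic over a white noise $\Omega$, with $D(\law(Y),\mu)<\eps$, and let $\delta>0$. There are a white noise $\Omega'$ and a $\theta$-almost periodic process $Y'$ over $\Omega\times\Omega'$ such that
\[\Delta(Y,Y')<\eps,\qquad D(\law(Y'),\mu)<\delta.\]
\end{lemma}

\begin{proof}
Let $y$ be the profile of $Y$. Take $\eps'$ and $\alpha>0$ such that $D(\law(Y),\mu)<\eps'$, $\eps'+5\alpha<\eps$ and $4\alpha<\delta$. Choose successively:
\begin{itemize}
\item $h>0$ such that $d_0(X(t),X(t'))\le\alpha$ and $d_0(Y(t),Y(t'))\le\alpha$ if $|t-t'|\le h$;
\item $m$ such that \eqref{eq:local} holds on the closure of $y(\R)$;
\item $\lambda>0$ such that $D(\mu^\lambda,\mu)\le\alpha$ and $\lambda(2m+h)\le\alpha$;
\item $L$ such that $e^{-\lambda L}\le\alpha$.
\end{itemize}
Let $\Gamma=h\Z\cap[0,L]$. We put the maximum distance on $\X^\Gamma$, and the associated Wasserstein distance on the laws on $\X^\Gamma$. Set
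\[\xi_s=(y(s+u)\circ\theta_u)_{u\in\Gamma},\qquad b_s=\law\bigl((X(s+u))_{u\in\Gamma}\bigr),\qquad f(s)=(\xi_s,b_s).\]
Note that $\xi_s\circ\theta_s=(Y(s+u))_{u\in\Gamma}$. The function $f$ is almost periodic, for the maximum of the distances on its two components. Apply Lemma \ref{le:round} to the closure of $f(\R)$, with $r=\alpha$ and $N=\{f(r_1),\dots,f(r_n)\}$. Let $J(s,U)$ be the index such that $p(f(s),U)=f(r_{J(s,U)})$.

Since $D(\law(Y),\mu)<\eps'$, the transfer theorem gives measurable maps $\zeta_i:\Omega\times[0,1[\,\to\X^\Gamma$, $1\le i\le n$, such that, for $V$ uniform and independent of $\omega$,
\begin{equation}\label{eq:zeta}
\law(\zeta_i(\omega,V))=b_{r_i},\qquad
\E\,d\bigl(\zeta_i(\omega,V)(u),\xi_{r_i}(\omega)(u)\bigr)\le\eps'\quad(u\in\Gamma).
\end{equation}

Let $\Omega'$ carry a Poisson process $\Pi=\{s_j\}$ of intensity $\lambda$, with marks $(\omega_j,U_j,V_j)$. The three components are independent, $\omega_j$ has law $\PP$, and $U_j,V_j$ are uniform. Set
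\[\hat\omega_j=(\theta_{s_j}\omega)\star_{[0,s_{j+1}-s_j[}\omega_j,\qquad
Z_j=\zeta_{J(s_j,U_j)}(\hat\omega_j,V_j).\]
The $\hat\omega_j$ use $\omega$ on disjoint intervals. Given $\Pi$, the triples $(\hat\omega_j,U_j,V_j)$ are therefore independent and distributed like the marks. For $t\in[s_j,s_{j+1}[$, let $u(t)$ be the largest $u\in\Gamma$ such that $s_j+u\le t$, and define
\[Y'(t)=Z_j(u(t)).\]

\emph{Almost periodicity.} The profile of $Y'$ is
\[y'(t)=\zeta_{J(t+s_0,U_0)}(\hat\omega_0,V_0)(u(0)).\]
It depends on $t$ only through the index $J$. Conditioning on $s_0$, we get
\begin{equation}\label{eq:module}
d_0(y'(t),y'(t'))\le C\sup_{s\in\R}\dist(f(t+s),f(t'+s)).
\end{equation}
Thus $y'$ is almost periodic, and $Y'$ is a $\theta$-almost periodic process.

\emph{The law of $Y'$.} Given $\Pi$, the $Z_j$ are independent, and the law of $Z_j$ is a mixture of laws $b_{r_i}$ which are within $\alpha$ of $b_{s_j}$. Independently for each $j$, couple $Z_j$ with a copy $X_j$ of $X$ so that the mean distance between $Z_j$ and $(X_j(s_j+u))_{u\in\Gamma}$ is at most $\alpha$. This couples $Y'$ with the block process. Their conditional mean distance at a time $t\in[s_j,s_{j+1}[$ is at most $2\alpha$, unless $t-s_j>L$, which has probability at most $\alpha$. Hence $D(\law(Y'),\mu)\le3\alpha+D(\mu^\lambda,\mu)<\delta$.

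\emph{The distance to $Y$.} Fix $t$, and let $j$ be such that $t\in[s_j,s_{j+1}[$. With probability at least $1-2\alpha$, we have $t-s_j\le L$ and $\Pi$ has no point in $[t-m-h,t+m]$. Condition on such a $\Pi$, and set $u=u(t)$. Then $|t-s_j-u|\le h$ and $[u-m,u+m]\subset[0,s_{j+1}-s_j[$. Consider the chain
\[Y(t),\quad \xi_{s_j}(\theta_{s_j}\omega)(u),\quad \xi_{s_j}(\hat\omega_j)(u),\quad
\xi_{r_{J(s_j,U_j)}}(\hat\omega_j)(u),\quad Y'(t),\]
whose second term is $Y(s_j+u)$. The mean distances between consecutive terms are at most $\alpha,\alpha,\alpha,\eps'$. This follows respectively from the choice of $h$, from \eqref{eq:local}, from the definition of $J$ and from \eqref{eq:zeta}. So $\Delta(Y,Y')\le\eps'+5\alpha<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
(i)$\Rightarrow$(ii). We know that $X$ is APD. Let $y$ be the profile of $Y$, and apply Lemma \ref{le:round} to the closure of $y(\R)$ with $r=\alpha$. For each $a\in N$, choose $\tilde a$ depending only on the noise in a bounded interval, with $d_0(a,\tilde a)\le\alpha$. Let $W'$ be an independent Brownian motion, and let $U(t)$ be the image of $W'(t+1)-W'(t)$ by the normal distribution function. Set $Z(t)=\tilde a\circ\theta_t$ on the event $\{p(y(t),U(t))=a\}$. Then $Z$ is continuous in probability and finitely dependent, and $\Delta(Y,Z)\le2\alpha$.

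(ii)$\Rightarrow$(iii). Forming blocks from independent copies of a coupling shows that $D(\mu^\lambda,\nu^\lambda)\le D(\mu,\nu)$. Let $\nu$ be finitely dependent with range $m$. For fixed $\Pi$, the restrictions of a process with law $\nu$ to the intervals $[s_j+m,s_{j+1}[$ are independent. They thus have the same joint law as those of the block process. Gluing along these restrictions, we get a coupling in which the two processes agree at time $t$ unless $\Pi$ meets $]t-m,t]$. Hence $D(\nu^\lambda,\nu)\le\lambda m$, and $D(\mu^\lambda,\mu)\le2D(\mu,\nu)+\lambda m$.

(iii)$\Rightarrow$(i). Start from a constant process $Y_0$ over the Wiener shift. Repeated use of Lemma \ref{le:corr} gives $\theta$-almost periodic processes $Y_k$, over a countable product of white noises, such that
\[D(\law(Y_k),\mu)<2^{1-k},\qquad\Delta(Y_k,Y_{k+1})<2^{1-k}.\]
Their limit $Y$ is $\theta$-almost periodic and has law $\mu$. We transport it to the Wiener shift by Ornstein's theorem.

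Finally, let $(\tau_n)$ be as in the statement. In Lemma \ref{le:corr}, $b_{\cdot+\tau_n}$ converges to $b$ pointwise. It converges uniformly, because the translates of $b$ are relatively compact. If $y(\cdot+\tau_n)\to y$ uniformly, the same then holds for $f$, and for $y'$ by \eqref{eq:module}. By induction it holds for the profile of each $Y_k$, hence for that of $Y$.
\end{proof}

\subsection{Mixing processes}

For $L>0$, set
\[\varpi(L)=\sup_{s\in\R}\ \inf_{X'}\ \sup_{t\ge s+L}d_0(X(t),X'(t)),\]
where $X'$ runs over the copies of $X$, on extensions of the probability space, which are independent of $(X(t))_{t\le s}$. Let $\beta(L)$ be the supremum over $s$ of the total variation distance between the joint law of $(X(t))_{t\le s}$ and $(X(t))_{t\ge s+L}$ and the product of their laws. The process is \emph{absolutely regular} if $\beta(L)\to0$ as $L\to\infty$. Berbee's coupling lemma \cite{Berbee} gives $\varpi(L)\le\beta(L)$.

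\begin{corollary}[Equivalence under mixing]\label{co:mix}
Assume that $\varpi(L)\to0$ as $L\to\infty$, for instance that $X$ is absolutely regular. Then $X$ is APD if, and only if, it has a $\theta$-almost periodic copy over the Wiener shift.
\end{corollary}

\begin{proof}
It suffices to show that $D(\mu^\lambda,\mu)\to0$. Fix $L$, $\alpha>0$ and a realization of $\Pi$. For each $j$, choose $X'_j$ which attains the infimum for $s=s_j$ up to $\alpha$. By the transfer theorem, we can realize the restriction of $X'_j$ to $[s_j,s_{j+1}[$ as a function of $(X(t))_{t\le s_{j+1}}$ and of a new independent uniform variable $V_j$, keeping its joint law with $(X(t))_{t\le s_{j+1}}$. This $j$-th piece is independent of $\bigl((X(t))_{t\le s_j},(V_i)_{i<j}\bigr)$, which determines all earlier pieces. So the pieces are independent, and together they form a block process. Averaging over $\Pi$ gives $D(\mu^\lambda,\mu)\le\lambda L+\varpi(L)+\alpha$. Let $\lambda\to0$, then $L\to\infty$ and $\alpha\to0$.
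\end{proof}

\begin{remark}
For a Markov process with transition kernels $P_{s,t}$ and marginals $\nu_t$,
\[\beta(L)\le\sup_s\int\|P_{s,s+L}(x,\cdot)-\nu_{s+L}\|_{\mathrm{TV}}\,\nu_s(dx).\]
This is the quantity that Lyapunov and Doeblin conditions control when they are uniform in time, see \cite{FQZ2}. Every APD solution obtained under such conditions thus has a $\theta$-almost periodic copy, whether the noise is elliptic, hypoelliptic or of jump type. Corollary \ref{co:mix} does not say that this copy is adapted or attracting. We obtain these properties in the next section, by an explicit construction.
\end{remark}

\section{Application to stochastic differential equations}\label{s:sde}

Let $\HH$ and $\U$ be separable Hilbert spaces, and $W$ a two-sided Wiener process in $\U$ with trace class covariance $Q$. Let $\U_0=Q^{1/2}\U$. We consider mild solutions \cite{DZ} of
\begin{equation}\label{eq:sde}
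dX=(AX+F(t,X))\,dt+G(t,X)\,dW,
\end{equation}
where $F(t,x)\in\HH$ and $G(t,x):\U_0\to\HH$ is a Hilbert--Schmidt operator, with norm $\|G(t,x)\|_2$. Our hypotheses are as follows.
\begin{enumerate}[(H1)]
\item $A$ generates a $C_0$-semigroup $(S(t))$. There are $\delta>0$ and an orthogonal projection $P$ of finite rank $n$, commuting with $S(t)$, such that $\|S(t)(I-P)\|\le e^{-\delta t}$.
\item $F$ and $G$ are Lipschitz in $x$, with constants $a$ and $b$, and $2\gamma:=2\delta-2a-b^2>0$.
\item There is a bounded map $R:\R\times\HH\to\mathrm L(P\HH,\U_0)$, Lipschitz in $x$ uniformly in $t$, such that $G(t,x)R(t,x)z=z$ for all $z\in P\HH$.
\item $F$, $G$ and $R$ are almost periodic in $t$, uniformly for $x$ in compact sets.
\end{enumerate}

\begin{remark}
Since $\delta$ concerns only the modes outside $P\HH$, (H2) is not a smallness condition. If $A$ is self-adjoint, bounded above and has compact resolvent, then (H1) and (H2) hold for \emph{all} $a$ and $b$, with $P$ a spectral projection of large enough rank. For constant $G$, (H3) just says that the range of $G$ contains these modes.

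If $\dim\HH<\infty$, every equation with Lipschitz almost periodic coefficients and $GG^*\ge cI$, $c>0$, is covered. Take $P=I$, $\delta$ large, and the pseudo-inverse $R=G^*(GG^*)^{-1}$, which is a bounded Lipschitz function of such operators $G$.

For $P=0$ we are back in the contractive situation, and no modification of $G$ is made below.
\end{remark}

We use three standard facts.

\emph{It\^o's inequality.} With $\Lambda=\delta+\|AP\|$, we have $\langle Ax,x\rangle\le-\delta|x|^2+\Lambda|Px|^2$ on the domain of $A$. By Yosida approximation, a mild solution of $dv=(Av+f)\,dt+g\,dW$ satisfies
\begin{equation}\label{eq:ito}
d|v|^2\le\bigl(-2\delta|v|^2+2\Lambda|Pv|^2+2\langle v,f\rangle+\|g\|_2^2\bigr)dt+2\langle v,g\,dW\rangle.
\end{equation}

\emph{Continuous dependence} \cite{DZ,DT}. Suppose that the coefficients converge pointwise, with common Lipschitz and growth constants, and that the initial values converge in probability. Then the solutions converge in probability, uniformly on compact intervals.

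\emph{Cost of a control.} Let $Z$ solve an equation with Lipschitz coefficients. Let $Z^u$ solve it with the same initial value and $dW$ replaced by $dW+u\,dt$, where $u$ is progressively measurable with values in $\U_0$. By Girsanov's theorem and localization, the relative entropy of $\law(Z^u)$ with respect to $\law(Z)$ is at most $\frac12\E\int|u|^2dt$, see \cite[Appendix A]{BKS}. The entropy inequality then gives, for every Borel set $E$ of paths,
\begin{equation}\label{eq:entropy}
\PP(Z^u\in E)\,\log\frac1{\PP(Z\in E)}\le\frac12\E\int|u|^2dt+\log2.
\end{equation}

\begin{proposition}[One bounded solution bounds all others]\label{pr:bounded}
Assume that some solution of \eqref{eq:sde} on a half-line $[t_0,\infty[$ is bounded in probability. Let $X^{s,x}$ be the solution which starts from $x$ at time $s$. For each $\rho$, the family $\{X^{s,x}(t);\ s,t\in\R,\ s\le t,\ |x|\le\rho\}$ is bounded in probability.
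\end{proposition}

\begin{proof}
Let $\nu_t$ be the marginals of the bounded solution, and $e(r)=\sup_t\nu_t\{|\cdot|>r\}$. Choose $r_1$ such that $e(r_1)\le1/2$. First let $s\ge t_0$. Let $\xi$ be independent of $W$, with law $\nu_s$ conditioned on $\{|\cdot|\le r_1\}$. The law of $X^{s,\xi}(t)$ is at most $2\nu_t$.

Write $X=X^{s,x}$. Let $Y$ start from $\xi$ and solve \eqref{eq:sde} with the additional drift $\Lambda P(X-Y)$. By \eqref{eq:ito},
\[\E|X(t)-Y(t)|^2\le(\rho+r_1)^2e^{-2\gamma(t-s)}.\]
The additional drift comes from the control $u=\Lambda R(t,Y)P(X-Y)$, so $\E\int_s^\infty|u|^2dt\le C_\rho$. By \eqref{eq:entropy}, for large $r$,
\[\PP(|X(t)|>2r)\le\frac{(\rho+r_1)^2}{r^2}+\frac{C_\rho+\log2}{\log(1/(2e(r)))}.\]
This bound does not depend on $s,t,x$, and tends to $0$ as $r\to\infty$.

For $s<t_0$, choose $\tau_j\to+\infty$ such that the translates of $(F,G)$ by $\tau_j$ converge to $(F,G)$. Then $X^{s+\tau_j,x}(t+\tau_j)$ converges in law to $X^{s,x}(t)$, and the bound passes to the limit.
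\end{proof}

\paragraph{Another square root of the covariance}
The smooth map $w:\R\to\ell^2$ given by $w(z)=(e^{-z^2/2}z^j/\sqrt{j!})_{j\ge0}$ satisfies $\langle w(z),w(z')\rangle=e^{-(z-z')^2/2}$. Hence $|w|=1$ and
\begin{equation}\label{eq:w}
\tfrac12\bigl(|z-z'|^2\wedge1\bigr)\le|w(z)-w(z')|^2\le|z-z'|^2.
\end{equation}
Let $e_1,\dots,e_n$ be an orthonormal basis of $P\HH$, and $x_i=\langle x,e_i\rangle$. Let $B=(B^1,\dots,B^n)$ consist of independent cylindrical Wiener processes on $\ell^2$, independent of $W$. From now on, $\theta$ is the shift of $(W,B)$, and the filtration is generated by the past increments of $(W,B)$.

Given a small $\eta\in\,]0,1[$ and a continuous periodic function $k\ge1$, define
\begin{gather*}
V(t,x)(z^1,\dots,z^n)=\sum_{i=1}^n\langle w(k(t)x_i),z^i\rangle\,e_i,\\
O=\bigl((I-\eta^2RR^*)^{1/2},\ \eta RV\bigr):\ \U_0\oplus(\ell^2)^n\to\U_0.
\end{gather*}
Since $VV^*$ is the identity of $P\HH$, we have $OO^*=I$. Thus $\widetilde G=GO$ satisfies $\widetilde G\widetilde G^*=GG^*$. The modified equation is
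\begin{equation}\label{eq:mod}
dX=(AX+F(t,X))\,dt+\widetilde G(t,X)\,d(W,B).
\end{equation}

With $f_\eta(z)=\eta^2/(1+\sqrt{1-\eta^2z})$, we have $(I-\eta^2RR^*)^{1/2}=I-Rf_\eta(R^*R)R^*$. By (H3),
\[\widetilde G=(G_1,\eta V),\qquad G_1=G-f_\eta(R^*R)R^*.\]
The term $f_\eta(R^*R)R^*$ has rank at most $n$, and its supremum and Lipschitz constant are at most $C\eta^2$. So $\widetilde G$ is Lipschitz in $x$ and almost periodic as in (H4). Moreover
\begin{equation}\label{eq:close}
\|\widetilde G-(G,0)\|_2+\|O-(I,0)\|_2\le C\eta,
\end{equation}
where $C$ does not depend on $t$, $x$ or $k$. We fix $\eta$ so small that the Lipschitz constant $b_1$ of $G_1$ satisfies $2a+b_1^2\le2\delta-\gamma$.

If $X$ solves \eqref{eq:mod}, then
\begin{equation}\label{eq:Wtilde}
d\widetilde W=O(t,X)\,d(W,B)
\end{equation}
defines a Wiener process with covariance $Q$, by L\'evy's theorem, and $X$ solves \eqref{eq:sde} driven by $\widetilde W$. Therefore \emph{the two equations have the same transition probabilities}. In particular, Proposition \ref{pr:bounded} applies to \eqref{eq:mod}.

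What changes is the motion of pairs. Let $X,Y$ solve \eqref{eq:mod}, and $v=X-Y$. Set
\[\zeta_i=\eta k\int_0^1w'\bigl(k(Y_i+rv_i)\bigr)dr,\qquad dN^i=\langle\zeta_i,dB^i\rangle.\]
Then $\eta(w(kX_i)-w(kY_i))=v_i\zeta_i$, so that
\begin{equation}\label{eq:v}
dv=(Av+f)\,dt+g\,dW+\sum_iv_ie_i\,dN^i,\qquad|f|\le a|v|,\quad\|g\|_2\le b_1|v|.
\end{equation}
By \eqref{eq:w} and \eqref{eq:ito}, for some local martingale $M$,
\begin{gather}
\tfrac12\eta^2\bigl(k^2\wedge v_i^{-2}\bigr)\le|\zeta_i|^2\le\eta^2k^2,\label{eq:zi}\\
d|v|^2\le\bigl(-\gamma|v|^2+(2\Lambda+\eta^2k^2)|Pv|^2\bigr)dt+dM.\label{eq:energy}
\end{gather}

We take for $k$ a train of short pulses. It has period $h\le1$, and
\[k=1\ \text{ on }[\iota,h],\qquad\eta^2\int_0^\iota k(t)^2dt=\Theta,\]
where $0<\iota\le h/2$ and $\Theta\ge1$. A pulse multiplies a small $v_i$ approximately by a stochastic exponential, which has mean $1$ but is small with high probability. The next pulse arrives before $Pv$ has had time to grow back.

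\begin{lemma}[Local contraction]\label{le:local}
For every small enough $h$, one can choose $k$, $r_0>0$ and $\kappa<1$ with the following property. If $s\in h\Z$ and $X(s),Y(s)$ are deterministic with $|v(s)|\le r_0$, then
\[\E|v(s+h)|^{1/2}\le\kappa\,|v(s)|^{1/2}.\]
\end{lemma}

\begin{proof}
We use only \eqref{eq:v}--\eqref{eq:energy}, so we may take $s=0$. Constants $C$ do not depend on $h$ or $k$, and constants $C_\Theta$ depend on them only through $\Theta$.

\emph{Between the pulses.} Let $\E_\iota$ be the conditional expectation given the past at time $\iota$. For $t\in[\iota,h]$, \eqref{eq:energy} gives $\E_\iota|v(t)|^2\le C|v(\iota)|^2$. On this interval, $Pv$ is a finite-dimensional It\^o process whose coefficients are bounded by $C|v|$. Hence
\[\E_\iota|Pv(t)|^2\le2|Pv(\iota)|^2+Ch|v(\iota)|^2.\]
Inserting this in \eqref{eq:energy}, we get
\[\E_\iota|v(h)|^2\le(e^{-\gamma h/2}+Ch^2)|v(\iota)|^2+C|Pv(\iota)|^2.\]
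Fix $h$ so small that $\kappa_0:=(e^{-\gamma h/2}+Ch^2)^{1/4}<1$. By Jensen's inequality and subadditivity,
\begin{equation}\label{eq:free}
\E|v(h)|^{1/2}\le\kappa_0\,\E|(I-P)v(\iota)|^{1/2}+C\sum_i\E|v_i(\iota)|^{1/2}.
\end{equation}

\emph{During the pulse.} By \eqref{eq:energy}, $\E|v(t)|^2\le e^{2\Lambda+\Theta}|v(0)|^2$ on $[0,\iota]$. The martingales $N^i$ do not appear in the equation for $(I-P)v$, so \eqref{eq:ito} gives
\begin{equation}\label{eq:high}
\E|(I-P)v(\iota)|^2\le(1+C_\Theta\iota)|v(0)|^2.
\end{equation}
Take $N^i(0)=0$, and write $\mathcal E(N)=\exp(N-\langle N\rangle/2)$. The process $z=v_i-v_i(0)\mathcal E(N^i)$ starts from $0$. It solves $dz=f_i\,dt+g_i\,dW+z\,dN^i$, where $f_i$ and $g_i$ are bounded by $C|v|$. Since $d\langle N^i\rangle\le\eta^2k^2dt$, Gronwall's lemma gives
\[\E z(\iota)^2\le C_\Theta\,\iota\,|v(0)|^2.\]
Let $E_i$ be the event $\{\|k\|_\infty\sup_{[0,\iota]}|v_i|\le1\}$. By Doob's inequality, $\PP(E_i^c)\le C_\Theta\|k\|_\infty^2|v(0)|^2$. On $E_i$ we have $\langle N^i\rangle_\iota\ge\Theta/2$, by \eqref{eq:zi}. We use the identity $\mathcal E(N)^{1/2}=\mathcal E(N/2)e^{-\langle N\rangle/8}$ on $E_i$, and the Cauchy--Schwarz inequality on $E_i^c$. This gives
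\[\E\,\mathcal E(N^i)_\iota^{1/2}\le e^{-\Theta/16}+\PP(E_i^c)^{1/2}.\]
Therefore
\begin{equation}\label{eq:low}
\E|v_i(\iota)|^{1/2}\le\bigl(e^{-\Theta/16}+C_\Theta\iota^{1/4}+C_\Theta\|k\|_\infty r_0\bigr)|v(0)|^{1/2}.
\end{equation}
Insert \eqref{eq:high} and \eqref{eq:low} in \eqref{eq:free}. Choose $\Theta$ large, then $\iota$ small, then a corresponding $k$, and finally $r_0$ small. The resulting factor is as close to $\kappa_0$ as we wish.
\end{proof}

The function $k$ is now fixed.

\begin{lemma}[Approach]\label{le:approach}
For each $\rho$, there are a positive multiple $T$ of $h$ and $p>0$ such that $\PP(|v(s+T)|\le r_0/4)\ge p$ whenever $X(s),Y(s)$ are deterministic with $|v(s)|\le\rho$.
\end{lemma}

\begin{proof}
In the equation for the pair $(X,Y)$, replace $dB^i$ by $dB^i+u^idt$, with
\[u^i=-\bigl(\Lambda+\tfrac12\eta^2k^2\bigr)\frac{\zeta_i}{|\zeta_i|^2}.\]
This is a locally Lipschitz function of $(X,Y)$. By \eqref{eq:zi} and $k\ge1$, it satisfies $|u^i|^2\le C(1+v_i^2)$. So the controlled system has a global solution. The control adds the drift $-(\Lambda+\frac12\eta^2k^2)Pv$ to \eqref{eq:v}, which cancels the term in $|Pv|^2$ in \eqref{eq:energy}. For the controlled pair, we thus have
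\[\E|v(t)|^2\le\rho^2e^{-\gamma(t-s)},\qquad\E\int_s^{s+T}|u|^2dt\le CT(1+\rho^2).\]
For $T$ large, the controlled pair satisfies $|v(s+T)|\le r_0/4$ with probability at least $1/2$. We conclude by \eqref{eq:entropy}.
\end{proof}

\begin{proposition}[Uniform synchronization]\label{pr:sync}
There are a constant $C$ and, for each $\rho\ge r_0$, a function $c_\rho$ tending to $0$ at infinity, such that any two solutions of \eqref{eq:mod} on any interval $[s,t]$ satisfy
\[\E\bigl(|X(t)-Y(t)|\wedge1\bigr)\le c_\rho(t-s)+C\sup_{r\in[s,t]}\PP\bigl(|X(r)-Y(r)|>\rho\bigr).\]
\end{proposition}

\begin{proof}
Let $\psi(v)=1\wedge(|v|/r_0)^{1/2}$. By Lemma \ref{le:local} and the Markov property of the pair, $\psi(v(r))$ is a supermartingale along $r\in h\Z$. Let $T,p$ be given by Lemma \ref{le:approach}, and $\kappa_\rho=\max(\kappa,1-p/2)$. For $r\in h\Z$, we have
\[\E\,\psi(v(r+T))\le\kappa_\rho\,\E\,\psi(v(r))+(1-\kappa_\rho)\,\PP(|v(r)|>\rho).\]
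To see this, condition on the past at time $r$. If $|v(r)|\le r_0$, use Lemma \ref{le:local} and then the supermartingale property. If $r_0<|v(r)|\le\rho$, use Lemma \ref{le:approach}. If $|v(r)|>\rho$, use $\psi\le1$.

Iterate from the first point of $h\Z$ in $[s,t]$. After $j$ steps, $\E\psi(v)\le\kappa_\rho^j+\sup_r\PP(|v(r)|>\rho)$. This bound persists up to the last point $t'$ of $h\Z$ in $[s,t]$. Finally, \eqref{eq:energy} on $[t',t]$ gives $\E(|v(t)|\wedge1)\le C\,\E\psi(v(t'))$, with $C$ independent of $\rho$.
\end{proof}

The next theorem should be compared with \cite[Theorem 5.5]{RdF}, where the solution is the fixed point of a contraction, and with the strictly dissipative case treated in \cite{FQZ1}. Here the drift may have unstable directions and several attractors, and no Lyapunov function is assumed.

\begin{theorem}[Almost periodic solution without contraction]\label{th:C}
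Assume (H1)--(H4), and that some solution of \eqref{eq:sde} is bounded in probability on a half-line $[t_0,\infty[$. Let $\eps>0$. There is a Lipschitz almost periodic coefficient $\widetilde G$ such that
\[\widetilde G\widetilde G^*=GG^*,\qquad\sup_{t,x}\|\widetilde G(t,x)-(G(t,x),0)\|_2\le\eps,\]
and such that \eqref{eq:mod} has an adapted solution $X$ on $\R$ with the following properties.
\begin{enumerate}[(a)]
\item $X$ is $\theta$-almost periodic and APPD.
\item $X$ is the only solution of \eqref{eq:mod} on $\R$ which is bounded in probability. If $\varphi_{s,t}(x)$ is the solution of \eqref{eq:mod} which starts from $x$ at time $s$, then, for each $\rho$,
\[\lim_{T\to\infty}\ \sup_{s\in\R,\ |x|\le\rho}\E\bigl(|\varphi_{s,s+T}(x)-X(s+T)|\wedge1\bigr)=0.\]
\item $X$ solves the original equation \eqref{eq:sde} driven by a Wiener process $\widetilde W$ with covariance $Q$, and the increments of $\widetilde W-W$ over any $[s,t]$ have second moment at most $\eps(t-s)$. Every solution of \eqref{eq:sde} on $\R$ which is bounded in probability, on any stochastic basis, is a copy of $X$.
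\end{enumerate}
If $F,G,R$ are $\tau$-periodic in $t$, one can arrange that $\T_\tau X=X$.
\end{theorem}

\begin{proof}
Take $\eta$ small in \eqref{eq:close}, and $k$ as in Lemma \ref{le:local}. We use the distance $|x-x'|\wedge1$ on $\HH$. Set $X_T(t)=\varphi_{t-T,t}(0)$.

The profile of $X_T$ at $t$ is the value at time $0$ of the solution which starts from $0$ at time $-T$, for the coefficients $(F,\widetilde G)(t+\cdot,\cdot)$. By continuous dependence, this value is a continuous function of the coefficients on the compact closure of their translates. Since the translates depend almost periodically on $t$, the profile is almost periodic. So $X_T$ is $\theta$-almost periodic.

For $T'\ge T$, apply Proposition \ref{pr:sync} on $[t-T,t]$ to $\varphi_{t-T,\cdot}(0)$ and $\varphi_{t-T',\cdot}(0)$. By Proposition \ref{pr:bounded}, the last term of the estimate tends to $0$ as $\rho\to\infty$, uniformly in $t,T,T'$. Hence $(X_T)$ is Cauchy for $\Delta$. Its limit $X$ is adapted, $\theta$-almost periodic and bounded in probability. Letting $r\to-\infty$ in $\varphi_{r,t}(0)=\varphi_{s,t}(\varphi_{r,s}(0))$ gives $X(t)=\varphi_{s,t}(X(s))$. Thus $X$ is a solution, and it has a continuous modification.

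Let $y$ be the profile of $X$. The restriction of $\T_tX$ to $[0,m]$ is the solution which starts from $y(t)$ at time $0$, for the coefficients translated by $t$. By continuous dependence again, it is an almost periodic function of $t$ with values in $L^0(\Omega;C([0,m];\HH))$. This holds for every $m$, so $X$ is APPD, which proves (a).

The limit in (b) follows from Propositions \ref{pr:bounded} and \ref{pr:sync}. Uniqueness follows from Proposition \ref{pr:sync}, letting $s\to-\infty$ and then $\rho\to\infty$.

The first part of (c) follows from \eqref{eq:Wtilde} and \eqref{eq:close}. Let $\nu_t$ be the marginals of a bounded solution of \eqref{eq:sde} on $\R$. Since the two equations have the same transition probabilities, $\nu_t=\int\law(\varphi_{s,t}(x))\,\nu_s(dx)$. Letting $s\to-\infty$, we get $\nu_t=\law(X(t))$ by (b). The Markov property then identifies the whole law.

In the periodic case, choose $h$ such that $\tau/h$ is an integer. Then each $X_T$ has a $\tau$-periodic profile, and so has $X$.
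\end{proof}

The boundedness assumption is necessary, since an APD process is tight. We end by showing that the change of $G$ is necessary too, even for autonomous uniformly elliptic equations. The example is an isotropic Ornstein--Uhlenbeck flow; synchronization of such flows is studied in \cite{CGS}.

\begin{counterexample}\label{ce:OU}
On $\HH=\R^4$, set $\mathbf w(x)=w(x_1)\otimes\dots\otimes w(x_4)$, so that $\langle\mathbf w(x),\mathbf w(x')\rangle=e^{-|x-x'|^2/2}$. With independent cylindrical Wiener processes $W^i$, consider
\[dX_i=-\tfrac18X_i\,dt+\langle\mathbf w(X),dW^i\rangle,\qquad 1\le i\le4.\]
Here $GG^*=I$, and (H1)--(H4) hold with $P=I$ and $R=G^*$. All solutions are Ornstein--Uhlenbeck processes, hence bounded in probability in the future. The difference $v$ of two solutions is a diffusion with generator
\[\mathcal L=-\tfrac18\,v\cdot\nabla+(1-e^{-|v|^2/2})\sum_i\partial_i^2.\]
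Considering separately $|v|\le1$ and $|v|>1$, we find
\[\mathcal L|v|^{-1}=\tfrac18|v|^{-1}-(1-e^{-|v|^2/2})|v|^{-3}\le-\tfrac18|v|^{-1}+\tfrac14.\]
By localization and Fatou's lemma, $\E|v(t)|^{-1}\le\E|v(s)|^{-1}+2$ for $s\le t$.

Suppose that $X$ is a solution on $\R$ which is bounded in probability and adapted to the increments of $W$. Each $X(t)$ then has the invariant Gaussian law. Let $X'$ be the same functional of the noise, after the increments before time $-T$ have been replaced by independent ones. Then $X(-T)$ and $X'(-T)$ are independent, so $\E|X(0)-X'(0)|^{-1}$ is bounded uniformly in $T$. But $X'(0)\to X(0)$ in probability as $T\to\infty$, by \eqref{eq:local}. This is a contradiction. In particular, the equation has no adapted $\theta$-almost periodic solution.
\end{counterexample}

\begin{thebibliography}{99}
\bibitem{Berbee} H. C. P. Berbee, \emph{Random Walks with Stationary Increments and Renewal Theory}, Math. Centre Tracts 112, Amsterdam, 1979.
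\bibitem{BD} D. Blackwell and L. E. Dubins, An extension of Skorohod's almost sure representation theorem, \emph{Proc. Amer. Math. Soc.} 89 (1983), 691--692.
\bibitem{BKS} O. Butkovsky, A. Kulik and M. Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, \emph{Ann. Appl. Probab.} 30 (2020), 1--39.
\bibitem{CCE} A. P. Carverhill, M. J. Chappell and K. D. Elworthy, Characteristic exponents for stochastic flows, in Lecture Notes in Math. 1158, Springer, 1986.
\bibitem{CGS} M. Cranston, B. Gess and M. Scheutzow, Weak synchronization for isotropic flows, arXiv:1510.09096.
\bibitem{DT} G. Da Prato and C. Tudor, Periodic and almost periodic solutions for semilinear stochastic equations, \emph{Stochastic Anal. Appl.} 13 (1995), 13--33.
\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.
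\bibitem{FQZ1} C. Feng, B. Qu and H. Zhao, Random quasi-periodic paths and quasi-periodic measures of stochastic differential equations, arXiv:1908.10015.
\bibitem{FQZ2} C. Feng, B. Qu and H. Zhao, Entrance measures for semigroups of time-inhomogeneous SDEs: possibly degenerate and expanding, arXiv:2307.07891.
\bibitem{FZ} C. Feng and H. Zhao, Random periodic processes, periodic measures and ergodicity, arXiv:1408.1897.
\bibitem{FGS} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise, arXiv:1411.1340.
\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.
\bibitem{Hurd} H. L. Hurd, Almost periodically unitary stochastic processes, \emph{Stochastic Process. Appl.} 43 (1992), 99--113.
\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.
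\bibitem{LZ} B. M. Levitan and V. V. Zhikov, \emph{Almost Periodic Functions and Differential Equations}, Cambridge University Press, 1982.
\bibitem{LW} Z. Liu and W. Wang, Favard separation method for almost periodic stochastic differential equations, arXiv:1506.00241.
\bibitem{Mackey} G. W. Mackey, Point realizations of transformation groups, \emph{Illinois J. Math.} 6 (1962), 327--335.
\bibitem{MR} O. Mellah and P. Raynaud de Fitte, Counterexamples to mean square almost periodicity of the solutions of some SDEs with almost periodic coefficients, arXiv:1208.6384.
\bibitem{Orn} D. S. Ornstein, \emph{Ergodic Theory, Randomness, and Dynamical Systems}, Yale University Press, 1974.
\bibitem{OW} D. S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, \emph{J. Analyse Math.} 48 (1987), 1--141.
\bibitem{RdF} P. Raynaud de Fitte, Almost periodicity and periodicity for nonautonomous random dynamical systems, arXiv:2001.07502.
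\bibitem{Shields} P. C. Shields, Almost block independence, \emph{Z. Wahrsch. Verw. Gebiete} 49 (1979), 119--123.
\bibitem{Tudor} C. Tudor, Almost periodic stochastic processes, in \emph{Qualitative Problems for Differential Equations and Control Theory}, World Scientific, 1995.
\bibitem{Wang} B. Wang, Stochastic bifurcation of pathwise random almost periodic and almost automorphic solutions for random dynamical systems, arXiv:1405.6332.
\bibitem{YY} K. Yano and K. Yasutomi, Random walk in a finite directed graph subject to a synchronizing road coloring, arXiv:1105.1095.
\bibitem{ZhZ} W. Zhang and Z.-H. Zheng, Random almost periodic solutions of random dynamical systems, arXiv:1909.01586.
\bibitem{ZZ} H. Zhao and Z.-H. Zheng, Random periodic solutions of random dynamical systems, \emph{J. Differential Equations} 246 (2009), 2020--2038.
\end{thebibliography}

\end{document}
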